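# Partial width CP asymmetries at charmonium resonances in $B^-\to K^-\pi^+\pi^-$ and $B^-\to K^-K^+K^-$ decays without a model for the non-resonant amplitude

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study the partial width asymmetries of $B^-\to K^-\pi^+\pi^-$ and $B^-\to K^-K^+K^-$ near a charmonium resonance, leaving the non-resonant amplitude and its strong phases arbitrary. We derive a sharp upper bound on the asymmetry and evaluate it with the measured rates of the U-spin partner decays. For a $\chi_{c0}$ amplitude with one weak phase, we estimate ceilings of about 7% and 5% (the latter on three quarters of the band), where 19% and 31% had been predicted. We then show that the four line shapes of a U-spin pair and its CP conjugate define a cross ratio equal to $\sin^22\theta_{12}\sin^2\delta$. This determines the CKM phase from charged $B$ decays alone, without a Dalitz plot model, even when the resonant amplitude carries two weak phases. Arbitrary complex U-spin breaking factors multiplying the resonant and non-resonant amplitudes can be eliminated using the data.

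## 1 INTRODUCTION

Three-body decays of charged $B$ mesons are now measured in great detail. LHCb has found large local CP asymmetries in all four modes with charged pions and kaons, and has seen indications of the $\chi_{c0}$ in the two Cabibbo-suppressed modes [1]. It has also completed an amplitude analysis of $B^+\to K^+\pi^+\pi^-$ [2].

Eilam, Gronau and Mendel observed that the width of a charmonium state $\mathcal R$ supplies the strong phase needed for a partial width asymmetry [3]. This mechanism was developed in [4]. Fajfer, Pham and Prapotnik [5] applied it to $B^-\to K^-M^+M^-$, $M=\pi,K$, and obtained asymmetries of 19% and 31% at the $\chi_{c0}$. Their non-resonant amplitude comes from factorization and a chiral Lagrangian, and its strong phase is neglected in the interference term. They also restrict the analysis to resonances produced with a single weak phase. Later descriptions of these decays use factorization [6] or, at low two-meson masses, dispersion relations [7].

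Several methods aim at the weak phase $\gamma$ itself. The $\chi_{c0}$ was introduced as a phase reference in an isobar fit in [8]. Blanco, Göbel and Méndez-Galain [9] added an SU(3) relation between tree amplitudes, while neglecting the charm penguin and taking $\beta$ as input. Ref. [10] combines the same reference with neutral $B$ decays. All three assume that the $\chi_{c0}$ amplitude has no CP violating phase. The SU(3) method of [11] needs isobar fits of several charged and neutral modes.

The closest model-independent method is that of Bhattacharya and London [12], who extended Fleischer's U-spin strategy [13] to three-body decays. It requires tagged, time-dependent analyses of $B_d$ and $B_s$ decays and the mixing phases, and it acquires a systematic error from finite Dalitz plot bins. In that work the charged modes serve only to test U spin, through the known relation between rate differences [14].

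In this paper we remove both restrictions of [5]. We first bound the asymmetry for an arbitrary non-resonant amplitude. We then show that U spin imposes one further relation on the charged modes, beyond that of [14], and that this relation measures the CKM phase. To our knowledge it is new. It needs no tagging, time dependence, isobar model or assumption on the weak phase of the resonance, and it holds in angular bins of any size.

Section 2 explains what the line shape measures. The asymmetry is bounded in Section 3, the weak phase is extracted in Section 4, and Section 5 collects the results. Rescattering through the resonance is discussed in the Appendix.

## 2 NON-RESONANT AMPLITUDES

We consider $B^-\to h^-M^+M^-$ with $h=K$ or $\pi$. The interchange $d\leftrightarrow s$ relates the final states in the pairs
$$(K^-\pi^+\pi^-,\ \pi^-K^+K^-),\qquad (K^-K^+K^-,\ \pi^-\pi^+\pi^-).$$
Let $\lambda_p^K=V_{pb}V_{ps}^*$ and $\lambda_p^\pi=V_{pb}V_{pd}^*$. After the top quark term is eliminated by CKM unitarity, the $B^-$ and $B^+$ amplitudes are
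$$\mathcal M_h=\lambda_c^hC_h+\lambda_u^hU_h,\qquad \bar{\mathcal M}_h=\lambda_c^{h*}C_h+\lambda_u^{h*}U_h. \tag{1}$$
A bar always denotes the $B^+$ decay. The functions $C_h$ and $U_h$ contain all tree, penguin and rescattering contributions. In the U-spin limit $C_K=C_\pi$ and $U_K=U_\pi$. The CKM factors satisfy
$${\rm Im}(\lambda_c^K\lambda_u^{K*})=-{\rm Im}(\lambda_c^\pi\lambda_u^{\pi*})=J, \tag{2}$$
where $J$ is the Jarlskog invariant.

Let $s=m^2(M^+M^-)$, $t=m^2(h^-M^+)$ and $x=(s-m_{\mathcal R}^2)/(m_{\mathcal R}\Gamma_{\mathcal R})$. Within a few widths of the resonance we write
$$\mathcal M(x,t)=\frac{r\,f(t)}{x+i}+\mathcal N(t), \tag{3}$$
with $|\mathcal M|^2$ the branching ratio per unit $x$ and $t$. Our only approximation here is that the non-resonant term and the kinematics are constant across the narrow band in $s$. The complex function $\mathcal N(t)$ is arbitrary.

The function $f$ is proportional to the Legendre polynomial $P_j(\cos\theta)$ in the helicity angle, where $j$ is the spin of $\mathcal R$. Parity allows only $j^P=0^+,1^-,2^+,\dots$ for a pair of pseudoscalars. There is therefore no effect at the $\chi_{c1}$, for which values are listed in [5].

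We choose any set $T$ of values of $t$ that avoids narrow crossed bands, using the same range of $\cos\theta$ for both members of a pair. We normalize $\int_Tf^2dt=1$ and define
$$N=\int_Tf\,\mathcal N\,dt,\qquad n=\int_T|\mathcal N|^2dt,\qquad I=r^*N,\qquad b=|r|^2-2\,{\rm Im}\,I .$$
Squaring (3) and integrating over $T$ gives
$$\frac{d\mathcal B}{dx}=n+\frac{b+2x\,{\rm Re}\,I}{x^2+1}. \tag{4}$$
Let $\mathcal B(L)$ be the branching ratio in the window $|x|<L$, and $F(L)$ the difference between its upper and lower halves. Then
$$\mathcal B(L)=2Ln+2b\arctan L,\qquad F(L)=2\ln(1+L^2)\,{\rm Re}\,I . \tag{5}$$
Two window sizes thus determine $n$, $b$ and ${\rm Re}\,I$. A known mass resolution changes only the coefficients in these linear equations. The ratio of the non-resonant to the resonant amplitude is
$$z\equiv\frac Nr=\frac{2\,{\rm Re}\,I+i(|r|^2-b)}{2|r|^2}. \tag{6}$$

It remains to fix $|r|^2$. The quantity $\pi|r|^2$ equals ${\rm Br}(B\to\mathcal Rh)\,{\rm Br}(\mathcal R\to M^+M^-)$ times the fraction of the angular distribution lying in $T$. It can therefore be taken from a decay mode of $\mathcal R$ with negligible interference. Alternatively, in a narrow slice of $t$ one has $n=|N|^2$, so that $n|r|^2=({\rm Re}\,I)^2+(|r|^2-b)^2/4$ and
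$$|r|^2=b+2n\pm2\sqrt{n^2+nb-({\rm Re}\,I)^2}. \tag{7}$$
The physical root must follow $P_j^2(\cos\theta)$ along the band.

Both $r$ and $N$ are linear in the amplitude. Hence (1) implies
$$v_h\equiv\begin{pmatrix}r_h\\N_h\end{pmatrix}=H_h\ell_h,\qquad \bar v_h=H_h\ell_h^*,\qquad H_h=\begin{pmatrix}C_h^r&U_h^r\\C_h^N&U_h^N\end{pmatrix},\qquad \ell_h=\begin{pmatrix}\lambda_c^h\\\lambda_u^h\end{pmatrix}, \tag{8}$$
for any size of $T$. The resonances considered in [5] are those with $U^r=0$.

Since $\ell_h$ and $\ell_h^*$ are linearly independent, any $v_h$ and $\bar v_h$ can be fitted for any trial phase with $\sin\gamma\neq0$. This is the reparametrization invariance of [15]. It explains why one decay alone cannot yield $\gamma$ without a hadronic model.

## 3 PARTIAL WIDTH ASYMMETRY

The window $m_{\mathcal R}\pm2\Gamma_{\mathcal R}$ used in [3, 5] corresponds to $L=4$. We choose phases so that $\lambda_c^h>0$, and write $\mathcal M=E+O$ and $\bar{\mathcal M}=E-O$. With scalar products taken over the window and $T$,
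$$A_p=\frac{\mathcal B(L)-\bar{\mathcal B}(L)}{\mathcal B(L)+\bar{\mathcal B}(L)}=\frac{2\,{\rm Re}\langle E,O\rangle}{\|E\|^2+\|O\|^2}. \tag{9}$$

The non-resonant term can cancel the average of the pole over the window, but not its variation. To use this fact, set $\eta=(\arctan L)/L$ and $q(x)=1/(x+i)+i\eta$. The function $q$ has zero mean in the window, and $\int|q|^2dx=2L\eta(1-\eta)$. Denoting CP-even and CP-odd parts by subscripts $e$ and $o$, we have
$$E=r_efq+E_0,\quad O=r_ofq+O_0,\qquad E_0=\mathcal N_e-i\eta r_ef,\quad O_0=\mathcal N_o-i\eta r_of. \tag{10}$$
The functions $E_0$ and $O_0$ do not depend on $x$, so they are orthogonal to $fq$. Therefore
$$A_p=\frac{a_{\mathcal R}G+2\,{\rm Re}\langle E_0,O_0\rangle}{G+\|E_0\|^2+\|O_0\|^2},\qquad G=\frac{2L\eta(1-\eta)}{\pi}\,\mathcal B_{\mathcal R}. \tag{11}$$
Here $\mathcal B_{\mathcal R}=\pi(|r_e|^2+|r_o|^2)$ is the CP-averaged resonant branching ratio in $T$, and $a_{\mathcal R}$ is the asymmetry between $|r|^2$ and $|\bar r|^2$. For $L=4$, $G=0.564\,\mathcal B_{\mathcal R}$.

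The Schwarz inequality, together with $G+\|O_0\|^2+\|E_0\|^2\ge2\|E_0\|\sqrt{G+\|O_0\|^2}$, gives
$$|A_p|\le|a_{\mathcal R}|+\frac{\|O_0\|}{\sqrt{G+\|O_0\|^2}} .$$
Let $W=\|\mathcal N_o\|^2$. If the resonant amplitude has one weak phase, then $r_o=0$ and
$$\boxed{\,|A_p|\le\sqrt{\frac{W}{G+W}}\,} \tag{12}$$
for every penguin amplitude and all strong phases. Equality holds for $E_0=O_0\sqrt{1+G/W}$, which a suitable $C_K$ realizes. The bound is thus the best possible for given $G$ and $W$.

If $r_o\ne0$, let $\kappa^2=|r_o|^2/(|r_e|^2+|r_o|^2)$. Then $|a_{\mathcal R}|\le2\kappa$ and $\|O_0\|\le\sqrt W+\kappa\sqrt{G\eta/(1-\eta)}$. The slope of $y/\sqrt{1+y^2}$ is at most one, so for $L=4$
$$|A_p|\le\sqrt{\frac W{G+W}}+2.71\,\kappa . \tag{13}$$
For $h=K$ one has $\kappa\simeq0.019\,|U^r/C^r|$, and the extra term is about $5\%\times|U^r/C^r|$.

We now limit $W$ by the rate of the partner decay, in the spirit of the SU(3) bounds of [16]. By (1) and (2), $O_K=-iJU_K/|\lambda_c^K|$ and $O_\pi=iJU_\pi/|\lambda_c^\pi|$. The triangle inequality gives $\|\mathcal N_o^\pi\|\le(\|\mathcal N^\pi\|+\|\bar{\mathcal N}^\pi\|)/2$. Hence
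$$W\le\xi^2\left|\frac{V_{cd}}{V_{cs}}\right|^2\mathcal B_{\rm nr}^\pi\,\frac{1+\sqrt{1-(A_{\rm nr}^\pi)^2}}2 . \tag{14}$$
Here $\mathcal B^\pi_{\rm nr}$ and $A^\pi_{\rm nr}$ are the CP-averaged non-resonant branching ratio and asymmetry of the partner in the window. The factor $\xi$ is the ratio of the norms of the non-resonant parts of $U_K$ and $U_\pi$, and equals one in the U-spin limit. No symmetry of the charm loops in $C_h$ is used.

For numerical estimates we take $|V_{cd}/V_{cs}|^2=0.0534$ and the rounded world averages [17] in Table 1.

| $\mathcal R$ | $\Gamma_{\mathcal R}$ (MeV) | ${\rm Br}(B^-\to\mathcal RK^-)$ | ${\rm Br}(\mathcal R\to\pi^+\pi^-)$ | ${\rm Br}(\mathcal R\to K^+K^-)$ |
|---|---|---|---|---|
| $\chi_{c0}$ | 10.7 | $1.51\times10^{-4}$ | $5.7\times10^{-3}$ | $6.1\times10^{-3}$ |
| $J/\psi$ | 0.0926 | $1.02\times10^{-3}$ | $1.47\times10^{-4}$ | $3.0\times10^{-4}$ |
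| $\psi(2S)$ | 0.293 | $6.24\times10^{-4}$ | $7.8\times10^{-6}$ | $7.5\times10^{-5}$ |

Table 1: Resonance parameters.

For $K^-\pi^+\pi^-$ we use the whole band. In the partner decay Belle measures $d\mathcal B/dm_{KK}=(10.0\pm1.7)\times10^{-7}$ GeV$^{-1}$ between 2.5 and 3.5 GeV, and $(8.1\pm1.3)\times10^{-7}$ GeV$^{-1}$ above that range [18]. We use the larger value for all three resonances and set $A^\pi_{\rm nr}=0$.

For $K^-K^+K^-$ we use the central region of $B^\pm\to\pi^\pm\pi^+\pi^-$ defined in [1], where both $\pi^+\pi^-$ masses squared lie between 4 and 16 GeV$^2$. It contains 2270 of 101000 signal events, has an asymmetry of 0.745, and covers 67.7 GeV$^4$ of the folded Dalitz plot. With a total branching ratio of $1.52\times10^{-5}$ [17], the mean density is $5.0\times10^{-9}$ GeV$^{-4}$. We take $T$ to be the angular range that lies in this region. For the $\chi_{c0}$, $J/\psi$ and $\psi(2S)$ it has lengths 12, 12 and 10.3 GeV$^2$ in $t$, and holds 74.5%, 30.5% and 54.5% of the resonant decays.

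| Final state | $\mathcal R$ | $\mathcal B_{\mathcal R}$ | $\mathcal B_{\rm nr}^\pi$ | Ceiling on $\lvert A_p\rvert$ | Ref. [5] |
|---|---|---|---|---|---|
| $K^-\pi^+\pi^-$ | $\chi_{c0}$ | $8.6\times10^{-7}$ | $4.3\times10^{-8}$ | 6.8% | 19.3% |
| | $J/\psi$ | $1.5\times10^{-7}$ | $3.7\times10^{-10}$ | 1.5% | 0.9% |
| | $\psi(2S)$ | $4.9\times10^{-9}$ | $1.2\times10^{-9}$ | 15% | 11.3% |
| $K^-K^+K^-$ | $\chi_{c0}$ | $6.9\times10^{-7}$ | $1.8\times10^{-8}$ | 4.5% | 30.6% |
| | $J/\psi$ | $9.3\times10^{-8}$ | $1.4\times10^{-10}$ | 1.1% | 0.03% |
| | $\psi(2S)$ | $2.6\times10^{-8}$ | $4.5\times10^{-10}$ | 3.7% | 3.3% |

Table 2: Eqs. (12) and (14) for $\xi=1$ and $U^r=0$. The last column gives the central values of [5], which refer to the whole band and to the inputs of that time.

The inequalities follow exactly from (3), but the numbers in Table 2 are estimates. We have replaced local densities by regional averages and treated the LHCb efficiency as uniform. A factor of two in a density changes a ceiling by about $\sqrt2$, and the ceilings grow almost linearly with $\xi$. Reaching the $\chi_{c0}$ values of [5] would require $\xi\simeq3$ and $\xi\simeq7$, where the second figure assumes that the whole-band value applies in $T$. The $J/\psi$ and $\psi(2S)$ values of [5] are compatible with the bounds.

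## 4 THE WEAK PHASE

We first take the U-spin limit $H_K=H_\pi=H$, with $H$ otherwise arbitrary. We assume only that the four residues are nonzero and that $z_K\neq\bar z_K$, which implies $\det H\ne0$. Our main result is
$$\boxed{\,X\equiv\frac{(z_K-\bar z_K)(z_\pi-\bar z_\pi)}{(z_K-z_\pi)(\bar z_K-\bar z_\pi)}=\frac{4J^2}{|V_{ub}V_{cb}V_{tb}|^2}=\sin^22\theta_{12}\,\sin^2\delta\,} \tag{15}$$
Here $\theta_{12}$ and $\delta$ are the Cabibbo angle and the phase of the standard parametrization. The phase $\delta$ agrees with $\gamma$ to better than $0.1^\circ$.

To prove (15), let $[a,a']$ be the determinant with columns $a$ and $a'$. For any two of the four decays,
$$z-z'=-\frac{[v,v']}{rr'}=-\frac{\det H}{rr'}\,[\ell,\ell'] ,$$
where $\ell$ and $\ell'$ are their CKM vectors. The four residues and $\det H$ cancel in the cross ratio, leaving
$$X=\frac{[\ell_K,\ell_K^*]\,[\ell_\pi,\ell_\pi^*]}{|[\ell_K,\ell_\pi]|^2}. \tag{16}$$
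By (2), the numerator is $(2iJ)(-2iJ)=4J^2$. In the denominator,
$$[\ell_K,\ell_\pi]=V_{ub}V_{cb}\,(V_{ud}V_{cs}-V_{us}V_{cd})^* ,$$
and this minor of the unitary matrix $V$ has modulus $|V_{tb}|$. Finally, $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$ and $|V_{ub}V_{cb}V_{tb}|=s_{13}s_{23}c_{23}c_{13}^2$, which gives the last equality in (15).

Each $z$ is obtained from the partial widths of a single decay through (5) and (6). No relative phase between $B^+$ and $B^-$ amplitudes is needed. Every choice of $T$ must give the same real number, about 0.16 for $\gamma=66^\circ$.

We next compare (15) with the known relation. Define $\Delta_h=v_hv_h^\dagger-\bar v_h\bar v_h^\dagger$. By (2), the matrix $\ell_h\ell_h^\dagger-\ell_h^*\ell_h^T$ has opposite signs for $K$ and $\pi$. Thus
$$\Delta_\pi=-\Delta_K, \tag{17}$$
which is the relation of [14] in matrix form.

Equation (17) contains no information on $\delta$, and together with (15) it exhausts the constraints of U spin on these amplitudes. To see this, form the matrices $A=(v_K,v_\pi)$ and $\bar A=(\bar v_K,\bar v_\pi)$, with $A$ invertible. Equation (17) says that $\bar A=AS$ for some unitary $S$, which it leaves arbitrary. Then $X=-S_{12}S_{21}/\det S=|S_{12}|^2$.

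In the same way, $\Lambda=(\ell_K,\ell_\pi)$ obeys $\Lambda^*=\Lambda S_0$ with $S_0$ unitary. If (15) holds, the entries of $S$ and $S_0$ have equal moduli, so $S=PS_0P'$ with diagonal phase matrices $P$ and $P'$. The choice $H=AP\Lambda^{-1}$ then reproduces all four vectors up to unobservable phases.

We now allow for U-spin breaking. Decay constants, form factors and final state phases can change the resonant and non-resonant amplitudes by different factors. Suppose that
$$H_\pi=D\,H_K,\qquad D={\rm diag}(\alpha_r,\alpha_N),$$
with unknown nonzero complex numbers $\alpha_r$ and $\alpha_N$. Only the ratios $U^r/C^r$ and $U^N/C^N$ are now taken to be symmetric, which is the type of assumption made in [13]. Define the measurable quantities
$$k_h=\frac{(I_h-\bar I_h)^*}{|N_h|^2-|\bar N_h|^2},\qquad y_h=k_hz_h,\qquad\bar y_h=k_h\bar z_h, \tag{18}$$
where $|N|^2=|I|^2/|r|^2$, and assume that $k_h$ is finite and nonzero.

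Equation (17) becomes $\Delta_\pi=-D\Delta_KD^\dagger$. Its $(2,1)$ and $(2,2)$ elements give $k_\pi=(\alpha_r/\alpha_N)k_K$. On the other hand, $z_\pi$ and $\bar z_\pi$ equal their symmetric values multiplied by $\alpha_N/\alpha_r$. All four $y$'s are therefore $k_K$ times the symmetric $z$'s. Hence **Eq. (15) holds with $z$ replaced by $y$, for arbitrary $\alpha_r$ and $\alpha_N$.**

The result simplifies when $B\to\mathcal Rh$ shows no direct CP asymmetry, so that $|r_h|=|\bar r_h|$. This still allows a real $U^r/C^r$ of any size. Define
$$Y_h=\frac{|z_h|^2+|\bar z_h|^2-2z_h\bar z_h^*}{|z_h|^2-|\bar z_h|^2}.$$
Equation (18) gives $2y_h-1=Y_h$ and $2\bar y_h-1=-Y_h^*$. A cross ratio is unchanged by the map $y\to2y-1$, so
$$\sin^22\theta_{12}\sin^2\delta=-\frac{4\,{\rm Re}\,Y_K\,{\rm Re}\,Y_\pi}{|Y_K-Y_\pi|^2}. \tag{19}$$

For the resonances considered in [5], with $U^r=0$, even less symmetry is needed. Let $w_h=\lambda_u^h/\lambda_c^h$ and $\sigma_h=C_h^N/U_h^N=|\sigma_h|e^{i\vartheta_h}$. Then $z_h$ and $\bar z_h$ are proportional to $\sigma_h+w_h$ and $\sigma_h+w_h^*$, with a common factor. Substitution gives
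$$Y_h=-i\left(\frac{w_h}{{\rm Im}\,\sigma_h}+\cot\vartheta_h\right). \tag{20}$$
Here $w_\pi=-|w_\pi|e^{-i\gamma}$ and, to better than $0.1^\circ$, $w_K=|w_K|e^{-i\gamma}$. If $\vartheta_K=\vartheta_\pi$, the difference $Y_K-Y_\pi$ is a nonzero real multiple of $ie^{-i\gamma}$. Therefore
$$\tan\gamma=\frac{{\rm Re}(Y_K-Y_\pi)}{{\rm Im}(Y_K-Y_\pi)}. \tag{21}$$
This formula assumes the equality of one strong phase and nothing about any magnitude. It fixes $\gamma$ modulo $180^\circ$, and is the charged-mode counterpart of the equal-phase variant of [13].

As a check, we insert (20) with $\sigma_K=\sigma_\pi$ into (19). The right-hand side becomes $4|w_Kw_\pi|\sin^2\gamma/(|w_K|+|w_\pi|)^2$. This equals $\sin^22\theta_{12}\sin^2\gamma$ for $|w_K/w_\pi|\simeq\tan^2\theta_{12}$, as it should.

Equation (20) also shows the effect of the remaining U-spin breaking when $U^r=0$. We work to first order and drop corrections of relative size $|w_K/w_\pi|$. A change of magnitude, $\sigma_\pi=(1+\epsilon)\sigma_K$ with real $\epsilon$, leaves (21) exact. It shifts the phase obtained from (19) by $(\epsilon/2)\tan\gamma$, about $6^\circ$ for $\epsilon=0.1$. A difference of strong phases shifts the result of (21) by
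$$\gamma_{\rm extracted}-\gamma\simeq-(\vartheta_\pi-\vartheta_K)\left|\frac{\sigma_\pi}{w_\pi}\right|\frac{\sin\gamma}{\sin\vartheta_\pi}. \tag{22}$$
Ranges of $t$ with a large non-resonant asymmetry, where $\sin\vartheta_\pi$ is not small, are thus preferable. The 75% asymmetry in the central three-pion region makes the pair $(K^-K^+K^-,\pi^-\pi^+\pi^-)$ at the $\chi_{c0}$ the natural candidate. The $J/\psi$ and $\psi(2S)$ are much narrower than the detector resolution and are less useful for this purpose.

## 5 SUMMARY

We have treated the interference of charmonium with the non-resonant amplitude in $B^-\to K^-M^+M^-$ without modelling that amplitude. The partial width asymmetry obeys the sharp bound (12), extended in (13) to resonances with two weak phases. With present data and U spin, the estimated ceilings at the $\chi_{c0}$ lie well below the values of [5].

The line shapes of a U-spin pair determine the CKM phase through the cross ratio (15). Equation (18) removes independent complex breaking factors in the resonant and non-resonant amplitudes. For a resonance with one weak phase, (21) requires only the equality of one strong phase.

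We have not extracted a value of $\gamma$, since we know of no measurement of the required $\chi_{c0}$ line shape parameters in the Cabibbo-suppressed modes. Nor have we calculated the U-spin breaking in the ratios $U/C$, which limits the accuracy. The method is not expected to match the precision of $B\to DK$. It provides a penguin-sensitive determination to compare with that one, using only charged $B$ decays into charged particles.

## APPENDIX

We show how the factor $1-{\rm Br}(\mathcal R\to M^+M^-)$ of [5] is contained in (3), and why $U^r$ should not in general be set to zero. Let $\mathcal R$ couple to channels $k$ with real strengths $g_k$, where $g_k^2={\rm Br}(\mathcal R\to k)$ and $\sum_kg_k^2=1$. In this Appendix only, we neglect all other strong phases.

In the production vector formalism [19], the vector of amplitudes is $(1-iK)^{-1}(N+a_0g/x)$. Here $K=-gg^T/x$, and the real number $a_0$ describes direct production of $\mathcal R$. Since $(1-iK)^{-1}=1-igg^T/(x+i)$, the amplitude in channel $k$ is
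$$N_k+\frac{r_k}{x+i},\qquad r_k=g_k(a_0-i\nu),\qquad \nu=\sum_lg_lN_l. \tag{A1}$$
Write $N_k=c_k+u_ke^{-i\gamma}$ with $c_k$ and $u_k$ real, so that $\bar N_k=N_k^*$. The peak coefficient in (4) is
$$b_k=g_k^2\left(a_0^2+2a_0\,{\rm Im}\,\nu+|\nu|^2\right)-2g_k\left(a_0\,{\rm Im}\,N_k+{\rm Re}(\nu^*N_k)\right),$$
and therefore
$$b_k-\bar b_k=4a_0g_k\sin\gamma\Big[(1-g_k^2)\,u_k-g_k\sum_{l\ne k}g_lu_l\Big]. \tag{A2}$$

The first term carries the factor found in [5]. The second describes rescattering from other channels through the resonance. It is needed for the sum over $k$ to vanish, as CPT and unitarity require [20].

Equation (A1) shows that the residue acquires the weak phase $\gamma$ unless $\sum_lg_lu_l=0$. This contribution is linear in the weak amplitudes and is part of $U^r$. It is therefore fully included in (13), (15) and (18).

## REFERENCES

[1] LHCb Collaboration, Phys. Rev. D 108 (2023) 012008, arXiv:2206.07622.

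[2] LHCb Collaboration, arXiv:2608.12612; arXiv:2608.12614.

[3] G. Eilam, M. Gronau and R. R. Mendel, Phys. Rev. Lett. 74 (1995) 4984, hep-ph/9502293.

[4] N. G. Deshpande, G. Eilam, X.-G. He and J. Trampetic, Phys. Rev. D 52 (1995) 5354; S. Fajfer, R. J. Oakes and T. N. Pham, hep-ph/0203072.

[5] S. Fajfer, T. N. Pham and A. Prapotnik, hep-ph/0405065.

[6] H.-Y. Cheng, C.-K. Chua and Z.-Q. Zhang, arXiv:1607.08313.

[7] L. A. Heuser et al., arXiv:2607.25764.

[8] I. Bediaga, R. E. Blanco, C. Göbel and R. Méndez-Galain, Phys. Rev. Lett. 81 (1998) 4067.

[9] R. E. Blanco, C. Göbel and R. Méndez-Galain, hep-ph/0007105.

[10] I. Bediaga, G. Guerrer and J. M. de Miranda, hep-ph/0608268.

[11] B. Bhattacharya, M. Imbeault and D. London, arXiv:1303.0846; E. Bertholet et al., arXiv:1811.10671.

[12] B. Bhattacharya and D. London, JHEP 04 (2015) 154, arXiv:1503.00737.

[13] R. Fleischer, Phys. Lett. B 459 (1999) 306.

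[14] M. Gronau, Phys. Lett. B 492 (2000) 297; B. Bhattacharya, M. Gronau and J. L. Rosner, Phys. Lett. B 726 (2013) 337.

[15] F. J. Botella and J. P. Silva, Phys. Rev. D 71 (2005) 094008.

[16] Y. Grossman, Z. Ligeti, Y. Nir and H. Quinn, Phys. Rev. D 68 (2003) 015004.

[17] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[18] C.-L. Hsu et al. (Belle Collaboration), arXiv:1705.02640.

[19] I. J. R. Aitchison, Nucl. Phys. A 189 (1972) 417.

[20] J.-M. Gérard and W.-S. Hou, Phys. Rev. Lett. 62 (1989) 855; L. Wolfenstein, Phys. Rev. D 43 (1991) 151.
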